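\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }%
{\hfill $\Box$ \end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }%
{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathrm H}}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\rk{\mathop{\mathrm{rank}}}
\def\tr{\mathop{\mathrm{tr}}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}

\begin{document}

\title{Special fibres of Lagrangian fibrations on Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ which generates the Picard group
of a K3 surface $S$. We prove that the derivative of the period matrix
of $C$, along any non-zero deformation of the pair $(S,C)$, has rank at
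least $2g/3-26$. We deduce that for $g\geq 186$ the Lagrangian
fibration associated to a general polarized K3 surface of genus $g$ has
no fibre with complex multiplication. For $g\geq 625$ the pairs $(S,C)$
with complex multiplication lie in a subvariety of dimension at most three.
\end{abstract}

\section{Introduction}

How special can a smooth fibre of a Lagrangian fibration be? We study
this question for fibrations on Hilbert schemes of K3 surfaces, working
throughout over $\C$.

Let $S_0$ be a K3 surface whose Picard group is generated by a class of
square $2(g-1)n^2$, with $g,n\geq 2$. Sawon~\cite{sawon} proved that
$\mathrm{Hilb}^gS_0$ is a Lagrangian fibration over $\P^g$ (see also
Markushevich~\cite{markushevich}). The base is a linear system $|H|$ on
a Mukai dual K3 surface $S$, with
$$\mathrm{Pic}S=\Z H\qquad\mbox{and}\qquad H^2=2g-2,$$
and the smooth fibres are isomorphic to the Jacobians $J(C)$ of the
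smooth curves $C\in|H|$. The same abelian varieties are the smooth
fibres of the Beauville-Mukai system of $|H|$ and of all its twists.

Sawon's theorem was a case of the conjecture that isotropic line
bundles give Lagrangian fibrations, of which proofs have recently been
given by Engel and Mauri~\cite{em} and by OpenAI~\cite{openai}. Much is
also known about the {\em very general\/} fibre of a Lagrangian
fibration. The period map is constant or generically finite (van Geemen
and Voisin~\cite{vgv}, Bakker~\cite{bakker}; for curves on K3 surfaces
see Dutta and Huybrechts~\cite{dh}), and the generic Mumford-Tate group
was studied by Varvak~\cite{varvak} and by Fu, Wang, and
Zheng~\cite{fwz}. These results say little about what happens over
proper subvarieties of the base. The most special fibres are those with
complex multiplication (CM), and for these one expects the following.

\begin{cnj}[Coleman~\cite{coleman}; see Moonen and Oort~\cite{mo}]
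\label{coleman}
For $g$ sufficiently large, only finitely many smooth curves of genus
$g$ have a Jacobian with CM.
\end{cnj}

By the Andr\'e-Oort conjecture for ${\cal A}_g$, proved by
Tsimerman~\cite{tsimerman}, this is a question about special
subvarieties of ${\cal A}_g$ whose general point is a Jacobian.
Restrictions on such subvarieties were found by Hain~\cite{hain} and by
Chen, Lu, and Zuo~\cite{clz}, among others. The general bounds on their
dimension are linear in $g$ (Colombo, Frediani, and Ghigi~\cite{cfg},
Frediani and Pirola~\cite{fp}), and are larger than the dimension of $|H|$.

Let ${\cal F}_g$ be the $19$-dimensional moduli stack of primitively
polarized K3 surfaces $(S,H)$ of genus $g$, and let ${\cal P}_g$ be the
$(g+19)$-dimensional stack of pairs $(S,C)$ with $C\in|H|$ smooth. The
derivative of the period map along a tangent vector $\xi$ to
${\cal P}_g$ is a symmetric map
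$$\theta_{\xi}:\H^0(C,K_C)\rightarrow\H^1(C,\O_C).$$
Our main result holds for every smooth curve and in every direction.

\begin{thm}
\label{rank_thm}
Let $S$ be a K3 surface with $\mathrm{Pic}S=\Z H$, where $H$ is ample
and $H^2=2g-2$, and let $C\in|H|$ be smooth. Then for every non-zero
tangent vector $\xi$ to ${\cal P}_g$ at $(S,C)$,
$$\rk\theta_{\xi}\geq\frac{2g}{3}-26.$$
\end{thm}

What matters for the applications is that the coefficient of $g$ is
greater than one half.

\begin{thm}
\label{cm_thm}
Let $g\geq 157$. The pairs $(S,C)\in{\cal P}_g$ for which
$\mathrm{Pic}S=\Z C$ and $J(C)$ has CM lie in a Zariski closed subset
of dimension at most
$$\frac{3g}{g-156},$$
and hence of dimension at most three if $g\geq 625$. If $g\geq 186$
there is a dense Zariski open subset of ${\cal F}_g$ over which no
smooth curve in $|H|$ has a Jacobian with CM.
\end{thm}

\begin{thm}
\label{end_thm}
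Let $(S,H)$ be as in Theorem~\ref{rank_thm}. Let $Z\subset|H|$ be an
irreducible locally closed subvariety parameterizing smooth curves $C$
with $\mathrm{End}J(C)\neq\Z$. Then $Z$ has codimension at least
$g/6-26$ in $|H|$.
\end{thm}

The closest earlier estimates are those of Barja, Gonz\'alez-Alonso,
and Naranjo~\cite{bgn} and of Gonz\'alez-Alonso, Stoppino, and
Torelli~\cite{gst}. They bound the varying part of the Hodge bundle of
a family of curves from below by the Clifford index, which is always
less than $g/2$. Ranks of deformations of plane curves were bounded by
Favale, Naranjo, and Pirola~\cite{fnp}. Our approach is to work on the
surface rather than on the curve. A deformation of $(S,C)$ defines a
rank three bundle on $S$, which has many sections if $\theta_{\xi}$ has
small rank. We bound the number of sections using the methods of
Mukai~\cite{mukai84} and Lazarsfeld~\cite{lazarsfeld}.

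Theorem~\ref{cm_thm} falls short of Conjecture~\ref{coleman} for these
curves, since we cannot exclude special subvarieties of dimension one,
two, or three. We discuss these in the final section.

\section{A motivating example}

The following example shows why $g$ must be large, and why the K3
surface must be used.

Let $C$ be a curve of genus at least two and let $p\in C$. The image of
the coboundary map
$$\H^0(T_C(p)|_p)\rightarrow\H^1(C,T_C)$$
is spanned by the Schiffer variation at $p$. Cup product with this
class kills exactly the holomorphic one-forms vanishing at $p$, so it
has rank one. For $g\leq 9$ and $g=11$ the map
${\cal P}_g\rightarrow{\cal M}_g$ is dominant, by results of Mori and
Mukai (see Beauville~\cite{beauville}). In these genera the Schiffer
variations of a very general pair $(S,C)$ therefore extend to
deformations of the pair. In genus two or three, moreover, Jacobians
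are dense in ${\cal A}_g$, and so pairs with CM are Zariski dense in
${\cal P}_g$.

More generally, a class in $\H^1(C,T_C)=\Ext^1(K_C,\O_C)$ is an extension
$$0\rightarrow\O_C\rightarrow{\cal E}\rightarrow K_C\rightarrow 0,$$
and the corank of cup product with this class is $h^0({\cal E})-1$.
Suppose for a moment that the sections of $\cal E$ came from a stable
bundle of rank $r$ on $S$ with first Chern class $H$. We would expect
at most $r+g/r$ of them. Rank one would allow a corank close to $g$, as
for a Schiffer variation, and rank two would allow a corank close to
$g/2$. We will see that for deformations of the pair $(S,C)$ both of
these possibilities are ruled out, essentially because $S$ has no
one-forms with logarithmic poles along $C$. This leaves $g/3$.

\section{A rank three bundle}

In this section and the next, $(S,H)$ and $C$ are as in
Theorem~\ref{rank_thm}. Write
$$\Omega:=\Omega^1_S(\log C)\qquad\mbox{and}\qquad
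\T:=\Omega^{\vee}=T_S(-\log C).$$
The stack ${\cal P}_g$ is smooth, with tangent space $\H^1(S,\T)$ at
$(S,C)$ (see~\cite{beauville}). Restricting vector fields to $C$ takes
$\xi\in\H^1(S,\T)$ to the Kodaira-Spencer class $\xi_C\in\H^1(C,T_C)$,
and $\theta_{\xi}$ is cup product with $\xi_C$.

The symplectic form identifies $\Lambda^2\Omega=K_S(C)$ with $\O(H)$.
Contraction then gives an isomorphism
$$\T(H)\cong\Omega.$$

\begin{lem}
\label{logforms}
The groups $\H^0(S,\Omega)$ and $\H^2(S,\Omega)$ vanish. The residue map
$$\H^1(S,\Omega)\rightarrow\H^1(C,\O_C)$$
is surjective, with kernel of dimension $19$.
\end{lem}

\begin{prf}
Take the cohomology of
$$0\rightarrow\Omega^1_S\rightarrow\Omega\rightarrow\O_C\rightarrow 0.$$
We have $h^0(\Omega^1_S)=h^2(\Omega^1_S)=0$ and $h^1(\Omega^1_S)=20$.
The coboundary $\H^0(\O_C)\rightarrow\H^1(\Omega^1_S)$ is injective,
because its image is spanned by the class of $C$.
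\end{prf}

Fix a non-zero $\xi\in\H^1(S,\T)\cong\Ext^1(\O(H),\Omega)$. It defines
a non-split extension
\begin{equation}
\label{F}
0\rightarrow\Omega\rightarrow F\rightarrow\O(H)\rightarrow 0.
\end{equation}
The bundle $F$ has rank three and $c_1(F)=2H$. Put $k:=h^0(F)$.

\begin{lem}
\label{corank}
We have $h^1(F)=k+18$, $h^2(F)=0$, and
$$\rk\theta_{\xi}\geq g-18-k.$$
\end{lem}

\begin{prf}
The line bundle $\O(H)$ has $g+1$ sections and no higher cohomology. By
Lemma~\ref{logforms}, $h^2(F)=0$ and there is an exact sequence
$$0\rightarrow\H^0(F)\rightarrow\H^0(\O(H))
\stackrel{\delta}{\longrightarrow}\H^1(\Omega)\rightarrow\H^1(F)\rightarrow 0,$$
where $\delta$ is contraction with $\xi$ and $h^1(\Omega)=g+19$. Thus
$\delta$ has rank $g+1-k$, and $h^1(F)=k+18$.

Next consider the diagram
$$\begin{array}{ccc}
\H^0(S,K_S(C)) & \stackrel{\delta}{\longrightarrow} & \H^1(S,\Omega) \\
\downarrow & & \downarrow \\
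\H^0(C,K_C) & \stackrel{\theta_{\xi}}{\longrightarrow} & \H^1(C,\O_C)
\end{array}$$
whose vertical maps are residues. It commutes up to sign, because this
is already true for the contraction maps of sheaves. Indeed, choose
local coordinates with $C=\{x=0\}$, and let
$\omega=f\frac{dx}{x}\wedge dy$ and $v=ax\partial_x+b\partial_y$. Then
$\iota_v\omega$ has residue $-fb|_C$, while contracting the residue of
$\omega$ with $v|_C$ gives $fb|_C$.

The kernel of the right vertical map has dimension $19$. The composite
map in the diagram therefore has rank at least $g+1-k-19$, and it
factors through $\theta_{\xi}$.
\end{prf}

\section{A bound on the number of sections}

By Lemma~\ref{corank}, Theorem~\ref{rank_thm} will follow once we show
that $k\leq g/3+8$.

\subsection{Preliminaries}

The arguments in this subsection are standard (compare
Lazarsfeld~\cite{lazarsfeld}; extensions by $\O$ are used in a similar
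way in Section 4 of~\cite{sawon}). Stability will always mean slope
stability with respect to $H$. The Mukai vector of a bundle $G$ of rank
$r$ is $v(G)=(r,c_1(G),\chi(G)-r)$. If $G$ is stable with Mukai vector
$(r,aH,s)$ then it is simple, so that by~\cite{mukai84}
\begin{equation}
\label{mukai}
v(G)^2=a^2(2g-2)-2rs\geq -2.
\end{equation}

Call a sheaf $G$ {\em positive\/} if it is non-zero, torsion free,
generically generated by its global sections, and $\Hom(G,\O)=0$. A
non-zero torsion free quotient of a positive sheaf is positive, and so
is its double dual.

\begin{lem}
\label{split}
A torsion free sheaf which is generically generated by its sections has
the form $\O^{\oplus m}\oplus G_0$, with $G_0$ zero or positive. A
positive sheaf has first Chern class $aH$ with $a\geq 1$.
\end{lem}

\begin{prf}
Let $G$ be torsion free of rank $r$ and generically generated. A
non-zero map $G\rightarrow\O$ takes some section to a non-zero
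constant, so it splits off a summand $\O$. Repeating this proves the
first statement.

For the second, choose $r$ sections which generate the generic fibre.
The determinant of
$$\O^{\oplus r}\hookrightarrow G\hookrightarrow G^{\vee\vee}$$
is a non-zero section of $\O(aH)$, so $a\geq 0$. If $a=0$ the
composition is an isomorphism. Then $G$ is trivial, and hence not positive.
\end{prf}

Let $G$ be a positive vector bundle of rank $r$, and put
$h:=h^1(G)=\dim\Ext^1(G,\O)$. The {\em universal extension\/} of $G$ is
the extension
$$0\rightarrow\O^{\oplus h}\rightarrow\tilde{G}\rightarrow G\rightarrow 0$$
for which the coboundary $\Hom(\O^{\oplus h},\O)\rightarrow\Ext^1(G,\O)$
is an isomorphism.

\begin{lem}
\label{universal}
The bundle $\tilde{G}$ is positive, $h^0(\tilde{G})=h^0(G)+h$, and
$$v(\tilde{G})=(r+h,c_1(G),h^0(G)-r).$$
\end{lem}

\begin{prf}
By construction $\Hom(\tilde{G},\O)=\Hom(G,\O)=0$. All sections of $G$
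lift to $\tilde{G}$, as $\H^1(S,\O)=0$. Hence $\tilde{G}$ is
generically generated and has $h^0(G)+h$ sections. Finally $h^2(G)=0$
by Serre duality, so
$$\chi(\tilde{G})=\chi(G)+2h=h^0(G)+h.$$
\end{prf}

\begin{lem}
\label{sections}
If $G$ is a positive sheaf of rank $r$ with $c_1(G)=H$, then
$$h^0(G)\leq r+\frac{g}{r}.$$
\end{lem}

\begin{prf}
Replacing $G$ by its double dual, we can assume it is locally free. A
non-zero torsion free quotient of $\tilde{G}$ is positive, so its first
Chern class is at least $H=c_1(\tilde{G})$. Thus $\tilde{G}$ is stable,
and~(\ref{mukai}) gives
$$(r+h)(h^0(G)-r)\leq g.$$
\end{prf}

\subsection{The proof of Theorem~\ref{rank_thm}}

The next lemma is where we use the definition of $F$.

\begin{lem}
\label{key}
Every positive subsheaf of $F$ has rank three.
\end{lem}

\begin{prf}
Let $G\subset F$ be positive, and let $G^{\prime}$ be its saturation.
Then $c_1(G^{\prime})=aH$ with $a\geq 1$.

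Suppose $G$ has rank one, so that $G^{\prime}\cong\O(aH)$. Since
$\Omega$ has no sections, $G^{\prime}$ is not contained in $\Omega$.
The composition $G^{\prime}\rightarrow F\rightarrow\O(H)$ is therefore
non-zero. This forces $a=1$, and the composition is an isomorphism. But
then~(\ref{F}) splits, whereas $\xi\neq 0$.

Suppose $G$ has rank two. Then $F/G^{\prime}$ is torsion free of rank
one with first Chern class $(2-a)H$. As $2-a\leq 1$, it can be embedded
in $\O(H)$. Now
$$\Hom(\Omega,\O(H))=\H^0(S,\T(H))\cong\H^0(S,\Omega)=0,$$
so $\Omega$ maps to zero in $F/G^{\prime}$. Both $\Omega$ and
$G^{\prime}$ are saturated of rank two, and hence they are equal. This
is impossible, since $G^{\prime}$ has sections and $\Omega$ has none.
\end{prf}

\begin{lem}
\label{bound}
We have $k\leq g/3+8$.
\end{lem}

\begin{prf}
Suppose that $k>g/3+8$. By Lemma~\ref{split}, the subsheaf of $F$
generated by its sections has the form $\O^{\oplus m}\oplus G_0$. Here
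$G_0\neq 0$, because $k>3$. By Lemma~\ref{key}, $G_0$ has rank three,
so $F$ is generically generated. Since $h^2(F)=0$, it follows that $F$
is positive.

Let $E:=\tilde{F}$ be its universal extension,
$$0\rightarrow\O^{\oplus(k+18)}\rightarrow E\rightarrow F\rightarrow 0.$$
By Lemmas~\ref{corank} and~\ref{universal}, $E$ is positive of rank
$R:=k+21$, and
\begin{equation}
\label{E}
v(E)=(R,2H,k-3),\qquad h^0(E)=R+k-3.
\end{equation}
If $E$ were stable then~(\ref{mukai}) would give $R(k-3)\leq 4g-3$.
This is false, as $R>21$ and $k-3>g/3$. Therefore there is an exact sequence
$$0\rightarrow K\rightarrow E\rightarrow M\rightarrow 0$$
where $M$ is torsion free, $0<\rk M<R$, and the slope of $M$ is at most
that of $E$. We will bound the sections of $M$ and $K$ separately.

The sheaf $M$ is positive, so $c_1(M)=aH$ with $a\geq 1$. The slope
inequality reads $aR\leq 2\rk M$. Thus $a=1$ and $\rk M\geq R/2>g/6$.
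Lemma~\ref{sections} shows that the integer $h^0(M)-\rk M$ is less than
six, so
\begin{equation}
\label{M}
h^0(M)\leq\rk M+5.
\end{equation}

Now write the subsheaf of $K$ generated by its sections as
$\O^{\oplus m}\oplus K_0$, as in Lemma~\ref{split}. Then
$h^0(K)=m+h^0(K_0)$. Suppose that $K_0\neq 0$. The quotient of $E$ by
the saturation of $K_0$ is non-zero, hence positive, and so its first
Chern class is at least $H$. Since $c_1(E)=2H$ and $K_0$ is itself
positive, we must have $c_1(K_0)=H$. Moreover the composition
$$K_0\hookrightarrow E\rightarrow F$$
is non-zero, because $\Hom(K_0,\O)=0$. Its image is a positive subsheaf
of $F$, so $\rk K_0\geq 3$ by Lemma~\ref{key}. Lemma~\ref{sections} now
gives $h^0(K_0)\leq\rk K_0+g/3$. Whether or not $K_0$ vanishes, we
conclude that
\begin{equation}
\label{K}
h^0(K)\leq\rk K+\frac{g}{3}.
\end{equation}

Adding~(\ref{M}) and~(\ref{K}) gives $h^0(E)\leq R+g/3+5$.
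By~(\ref{E}) this means that $k\leq g/3+8$, a contradiction.
\end{prf}

Lemmas~\ref{corank} and~\ref{bound} give
$$\rk\theta_{\xi}\geq g-18-\left(\frac{g}{3}+8\right)=\frac{2g}{3}-26,$$
which proves Theorem~\ref{rank_thm}.

\begin{rmk}
A flat subbundle of the Hodge bundle is killed by $\theta_{\xi}$.
Hence over any curve in $|H|$ which is not contained in the
discriminant, the flat part of the Hodge bundle has rank at most
$g/3+26$. In particular this bounds the dimension of the constant part
of the family of Jacobians.
\end{rmk}

\section{Special fibres}

\subsection{Totally geodesic submanifolds}

The tangent space to Siegel space at a point is the space of quadratic
forms on $\H^{1,0}$. Choosing a basis which is orthonormal for the
Hodge metric, we identify it with the space of complex symmetric
$g\times g$ matrices. The curvature tensor is then a non-zero multiple of
$$\{x,y,z\}:=x\bar{y}z+z\bar{y}x,$$
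and the tangent space to a totally geodesic complex submanifold is
closed under this operation. The following lemma could be read off from
Satake's classification~\cite{satake}, but there is a short direct proof.

\begin{lem}
\label{geodesic}
Let $V$ be a complex vector space of symmetric $g\times g$ matrices, of
dimension $m\geq 1$, which is closed under $\{\,,\,,\,\}$. Suppose that
every non-zero element of $V$ has rank greater than $g/2$. Then all
non-zero elements have the same rank $\rho$, and
$$m(2\rho-g)\leq g.$$
\end{lem}

\begin{prf}
Let $x\in V$ be non-zero, and note that $\bar{x}$ is the adjoint of $x$. Since
$$\{x,x,x(\bar{x}x)^j\}=2x(\bar{x}x)^{j+1},$$
the matrix $xp(\bar{x}x)$ lies in $V$ for every polynomial $p$. If the
Hermitian matrix $\bar{x}x$ had two distinct non-zero eigenvalues, one
of them would have multiplicity at most $g/2$. Taking $p(\bar{x}x)$ to
be the projection onto its eigenspace would give a non-zero element of
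$V$ of rank at most $g/2$.

Thus $\bar{x}x$ has a single non-zero eigenvalue $\lambda(x)$, the
square of the operator norm of $x$, and $x\bar{x}x=\lambda(x)x$. The
rank of $x$ equals $\tr(x\bar{x})/\lambda(x)$. This is continuous on
the connected set $V\setminus\{0\}$, so it is a constant $\rho$.

Put $\langle x,y\rangle:=\tr(x\bar{y})/\rho$. Polarizing the identity
$x\bar{x}x=\langle x,x\rangle x$ gives
$$x\bar{y}z+z\bar{y}x=\langle x,y\rangle z+\langle z,y\rangle x.$$
Let $e_1,\ldots,e_m$ be an orthonormal basis of $V$. Each
$P_i:=e_i\bar{e}_i$ is an orthogonal projection of rank $\rho$. For
$i\neq j$ we have
$$e_i\bar{e}_ie_j+e_j\bar{e}_ie_i=e_j.$$
Multiplying on the right by $\bar{e}_j$ and taking the trace, we find
$$\tr(P_iP_j)+\tr(\bar{P}_i\bar{P}_j)=\rho.$$
The trace of a product of two Hermitian matrices is real, so
$\tr(P_iP_j)=\rho/2$. The Hermitian matrix $P:=P_1+\cdots+P_m$
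therefore satisfies
$$\tr P=m\rho\qquad\mbox{and}\qquad\tr P^2=\frac{m(m+1)\rho}{2}.$$
The Cauchy-Schwarz inequality $(\tr P)^2\leq g\tr P^2$ becomes
$2m\rho\leq g(m+1)$, as required.
\end{prf}

\subsection{The proof of Theorem~\ref{cm_thm}}

Let $A$ be the moduli space of principally polarized abelian varieties
of dimension $g$ with level three structure. It is a smooth quotient of
Siegel space. We need two facts about it. Firstly, every irreducible
component of the Zariski closure of a set of CM points of $A$ is a
special subvariety (Tsimerman~\cite{tsimerman}). Secondly, a special
subvariety is the image of a totally geodesic complex submanifold of
Siegel space (see~\cite{mo}).

Choose a scheme $B$ of finite type with a surjective \'etale map to
${\cal P}_g$, over which the family of Jacobians has a level three
structure. Let $j:B\rightarrow A$ be the period map. Let $B^0\subset B$
be the set of points at which every non-zero tangent vector $\xi$ satisfies
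$$\rk\theta_{\xi}\geq\frac{2g}{3}-26.$$
The directions violating this inequality form a closed subset of the
projectivized tangent bundle of $B$. Since that bundle is proper over
$B$, the set $B^0$ is Zariski open. By Theorem~\ref{rank_thm} it
contains all pairs of Picard number one. As $g\geq 157$ we have
$2g/3-26>g/2$. In particular $j$ is unramified on $B^0$, and so has
finite fibres there.

Let $\Sigma\subset B^0$ be the set of points whose Jacobian has CM, and
let $Z$ be an irreducible component of the closure of $j(\Sigma)$. Then
$Z$ is special. The constructible set $j(B^0)$ meets $Z$ in a dense
subset, so some irreducible subvariety of $B^0$ dominates $Z$. By
generic smoothness there is a point $b\in B^0$ such that $j(b)$ is a
smooth point of $Z$ and
$$T_{j(b)}Z\subset dj(T_bB).$$
Every non-zero element of $T_{j(b)}Z$ thus has rank at least $2g/3-26$.
Lemma~\ref{geodesic} now gives
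$$\dim Z\leq\frac{g}{g/3-52}=\frac{3g}{g-156}.$$
Since $j$ has finite fibres on $B^0$, the same bound holds for the
closure of $\Sigma$, and hence for the closure of its image in
${\cal P}_g$. The bound is less than four when $g\geq 625$. This proves
the first statement.

When $g\geq 186$ the bound is less than $19$, so the image of $\Sigma$
is not dense in the irreducible stack ${\cal F}_g$. The image of
$B\setminus B^0$ in ${\cal F}_g$ is constructible and contains no
surface of Picard number one. As the very general surface has Picard
number one, this image is not dense either. The complement of the
closures of these two images is the required open set, and
Theorem~\ref{cm_thm} is proved.

\begin{rmk}
The open set contains K3 surfaces defined over number fields. For
these, the absence of CM fibres does not follow from a countability argument.
\end{rmk}

\subsection{The proof of Theorem~\ref{end_thm}}

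We now keep $S$ fixed and use the Lagrangian structure. The tangent
space to $|H|$ at a smooth curve $C$ is
$$W:=\H^0(C,N_{C/S})\cong\H^0(C,K_C).$$
It injects into $\H^1(S,\T)$, by the exact sequence
$$0\rightarrow\T\rightarrow T_S\rightarrow N_{C/S}\rightarrow 0$$
and the vanishing of $\H^0(S,T_S)$. Let $e\in\H^1(C,K_C^{-2})$ be the
extension class of the normal bundle sequence of $C$. The
Kodaira-Spencer class of $\xi\in W$ is $e\xi$. Thus
$$c(\xi,\eta,\zeta):=\langle\theta_{\xi}\eta,\zeta\rangle
=e\xi\eta\zeta\in\H^1(C,K_C)\cong\C$$
is symmetric in all three variables. It is the cubic form of Donagi and
Markman~\cite{dm}. Theorem~\ref{rank_thm} says that the bilinear form
$c(\eta,\cdot,\cdot)$ has rank at least $2g/3-26$ for every non-zero
$\eta\in W$.

Trivialize the local system $\H^1(C,\Q)$ over a small ball in the
smooth locus of $Z$. There are countably many rational endomorphisms,
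and each preserves the Hodge structure over a closed analytic subset of
the ball. Hence some non-scalar endomorphism $\phi$ preserves it over
the whole ball. So does its adjoint $\phi^{\dagger}$ for the
intersection form. Replacing $\phi$ by one of $\phi\pm\phi^{\dagger}$,
we can assume that $\phi$ is non-scalar and
$\phi^{\dagger}=\epsilon\phi$ with $\epsilon=\pm 1$.

Fix a curve $C$ in the ball. Since $\phi$ commutes with the Gauss-Manin
connection along $Z$,
$$c(\xi,\phi\eta,\zeta)=\epsilon\, c(\xi,\eta,\phi\zeta)
\qquad\mbox{for all }\xi\in T_CZ.$$
The action of $\phi$ on $W$ is Hermitian or skew-Hermitian for the
Hodge metric, so $W$ is the direct sum of its eigenspaces $W_{\lambda}$, and
$$c(T_CZ,W_{\lambda},W_{\mu})=0\qquad\mbox{unless }\mu=\epsilon\lambda.$$

We claim that there is an eigenvalue $\lambda$ on $W$ with
$\dim W_{\epsilon\lambda}\leq g/2$. If $\epsilon=1$ the eigenvalues are
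real. There are at least two of them, since $\phi$ is not a scalar on
$W\oplus\overline{W}$, and we take one of least multiplicity. If
$\epsilon=-1$ there is a non-zero eigenvalue $\lambda$. Replacing it by
$-\lambda$ if necessary, we can assume
$\dim W_{-\lambda}\leq\dim W_{\lambda}$. This proves the claim.

Choose a non-zero $\eta\in W_{\lambda}$, and let $W^{\prime}$ be the
sum of the $W_{\mu}$ with $\mu\neq\epsilon\lambda$. By the symmetry of
$c$, the form $c(\eta,\cdot,\cdot)$ vanishes on $T_CZ\times W^{\prime}$.
Its rank is therefore at most the sum of the codimensions of these two
subspaces of $W$. Thus
$$\frac{2g}{3}-26\leq\mathrm{codim}Z+\frac{g}{2},$$
and Theorem~\ref{end_thm} follows.

\section{The remaining special subvarieties}

Let $g\geq 625$. The proof of Lemma~\ref{geodesic} shows that a
positive dimensional special subvariety $Z$, as in Section 5.2, has
constant holomorphic sectional curvature. It is therefore uniformized
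by a complex ball of dimension one, two, or three. To prove
Conjecture~\ref{coleman} for curves generating the Picard group of a K3
surface, it would suffice to exclude these.

Our lower bound on the rank cannot do this. There are Shimura curves in
${\cal A}_g$ whose tangent vectors have rank $g$. When $g$ is divisible
by three, sums of copies of the standard representation of
$\mathrm{SU}(2,1)$ give surfaces whose tangent vectors have rank exactly
$2g/3$. Some global input, such as the Arakelov inequalities used
in~\cite{clz}, seems to be needed.

It would also be interesting to treat the linear systems $|aH|$ with
$a\geq 2$. The bundle $F$ is still defined, but the proof of
Lemma~\ref{key} no longer applies, since a positive subsheaf can then
have smaller degree than the curve.

\end{document}
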